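\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\es}{\varnothing}

\title[The tree formula for the Morava stabilizer group]{The tree formula for the action of the height $2$ Morava stabilizer group: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salch has stated a closed formula, a sum over labelled trees, for the action of the height $2$ Morava stabilizer group on the Lubin--Tate ring. As stated, the formula holds only on the subgroup of Witt vector units, because one vertex label is missing. We restore that label and give a short proof of the resulting formula for the whole group, at all primes, for formal groups and formal modules. The proof starts from the definition of the action and uses neither Cartier theory nor recursions for the coefficients of the action. We also show that the original formula for the action on $u_1$ is correct modulo the uniformizer.
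\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphism group of a height $2$ formal group law acts on the coefficient ring of Morava $E$-theory, and one would like to write this action down. Salch \cite{Sal} expressed it by sums over labelled ordered rooted trees. In this paper we give a short, direct proof of the tree formula.

The statement must be repaired first: \emph{the main theorem of \cite{Sal} is false as printed}. Theorems \ref{thmA} and \ref{thmB}, below, are corrected formulas, valid for every element of the group. Theorem \ref{thmC} says exactly how far the printed formula for $u_1$ is from the truth.

\subsection{History of the problem}\label{history}

Let $A$ be the ring of integers in a finite extension of $\mathbb{Q}_p$, with uniformizer $\pi$ and residue field $\mathbb{F}_q$. Let $W$ be the ring of integers in the unramified quadratic extension of $A[1/\pi]$, and write $\sigma(\beta)=\overline{\beta}$ for its conjugation. For formal group laws, take $A=\mathbb{Z}_p$, $\pi=q=p$ and $W=W(\mathbb{F}_{p^2})$.

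Let $\G$ be the height $2$ Honda formal $A$-module over $\mathbb{F}_{q^2}$. Its automorphisms are the elements $g=\alpha_0+\alpha_1S$ with $\alpha_0\in W^\times$ and $\alpha_1\in W$, where $S$ is the Frobenius. They act on the graded Lubin--Tate ring $W[[u_1]][u^{\pm1}]$, and the problem is to find the coefficients in
\[
 g.u_1=\sum_{n\geq0}\gamma_nu_1^n,\qquad g.u=\sum_{n\geq0}\theta_nu_1^n\,u .
\]
Here is the earlier work closest to ours.
\begin{itemize}
\item Devinatz--Hopkins \cite{DH} and Gross--Hopkins \cite{GH} found power series $f=1+\cdots$ and $f_1=u_1+\cdots$ such that the action is linear on the \emph{Cartier coordinates} $uf$ and $uf_1$:
\begin{equation}\label{linear}
 g.(uf)=u(\alpha_0f+\overline{\alpha}_1f_1),\qquad g.(uf_1)=u(\pi\alpha_1f+\overline{\alpha}_0f_1).
\end{equation}
Expansions of $f$ and $f_1$ are in \cite[\S25]{GH} and \cite{Yu}. See \cite{DG} for a generalization using Dieudonn\'e theory.
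\item Truncations of the action were calculated in \cite{Chai,HKM,Koh,BDM}, and recently in \cite{PV}.
\item Salch \cite[Theorems 5.4 and 7.1]{Sal} stated closed formulas for all $\gamma_n$ and $\theta_n$. His argument quotes \eqref{linear}, expands $f$ and $f_1$ by matrix products, extracts a recursion for the $\gamma_n$, and matches it with a recursion for trees. A further recursion gives the $\theta_n$.
\end{itemize}

The error enters in \cite[Proposition 4.1]{Sal}, where $g.u_1$ is assumed to have no constant term. Accordingly every tree in \cite{Sal} has positive weight, and the formula there gives $\gamma_0=0$. But setting $u_1=0$ in the second equation of \eqref{linear} gives
\[
 \theta_0\,f_1(\gamma_0)=\pi\alpha_1 .
\]
So $\gamma_0\neq0$ whenever $\alpha_1\neq0$, and $g=1+S$ is a counterexample at every prime. The constant term itself is well known; it is visible, in Araki coordinates, in \cite[\S2.1]{BDM}. We have not seen its effect on the tree formula pointed out.

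\subsection{The main results}\label{results}

The following definitions are those of \cite{Sal}, except for the set $\T$.
\begin{itemize}
\item $\Lambda$ is the set of finite, strictly increasing sequences of nonnegative integers whose entries are alternately even and odd, starting with an even entry. It includes the empty sequence $\es$. For $I\in\Lambda$, let $|I|$ be its length, and let $QI=\sum_{i\in I}q^i$.
\item A \emph{label} is a pair $(H,I)\in\Lambda\times\Lambda$. Reading the subscript of $\alpha$ modulo $2$, its \emph{index} is
\[
 c(H,I)=\frac{(-1)^{|H|}\,\sigma^{|I|}(\alpha_{|H|+|I|-1})}{\alpha_0\,\pi^{\lfloor(|H|+|I|-1)/2\rfloor}}.
\]
\item A \emph{labelled tree} is a finite rooted tree with a label $(H_v,I_v)$ at each vertex $v$, in which $v$ has exactly $QH_v$ children, linearly ordered. Its \emph{weight} and \emph{index}\footnote{We use one factor $1/\alpha_0$ per vertex, as in the introduction and examples of \cite{Sal}. Definition 5.3 there misplaces this factor outside the product.} are
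\[
 \wt(T)=\sum_vQI_v,\qquad \ind(T)=\prod_vc(H_v,I_v).
\]
For a tuple of trees, weights are added and indices are multiplied.
\item $\T$ is the set of labelled trees with no vertex labelled $((0),\es)$, and $\T^+\subset\T$ consists of those which also have no vertex labelled $(\es,\es)$.
\end{itemize}

Salch sums over the labelled trees in which every subtree, consisting of a vertex and all its descendants, has positive weight, and these weights strictly decrease away from the root. This set is $\T^+$. Indeed, positivity holds exactly when no leaf is labelled $(\es,\es)$. Given positivity, strict decrease can fail only at a vertex with one child and $I_v=\es$, that is, at the label $((0),\es)$.

The whole correction is to allow leaves labelled $(\es,\es)$. Such a leaf has weight $0$ and index $\pi\alpha_1/\alpha_0$.

\begin{letteredtheorem}\label{thmA}
For every $g=\alpha_0+\alpha_1S\in\Aut(\G)$ and every $n\geq0$,
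\[
 \gamma_n=\sum_{T\in\T,\ \wt(T)=n}\ind(T),
\]
and the sum converges $\pi$-adically.
\end{letteredtheorem}

\begin{letteredtheorem}\label{thmB}
For $i,k\geq 0$, put
\[
 a_i=\sum_{\substack{I\in\Lambda\\ QI=i}}\frac{\sigma^{|I|}(\alpha_{|I|})}{\pi^{\lfloor|I|/2\rfloor}},\qquad
 b_k=\sum_{\substack{I\in\Lambda,\ I\neq\es\\ |I|\text{ even}}}\ \sum_{\substack{J\in\T^{QI}\\ \wt(J)=k}}\frac{\ind(J)}{\pi^{|I|/2}}.
\]
Then, for every $g\in\Aut(\G)$ and every $n\geq0$,
\[
 \theta_n=\sum_{i=0}^na_i\sum_{K}(-1)^{|K|}\prod_{k\in K}b_k,
\]
where $K$ runs over the finite sequences of nonnegative integers with sum $n-i$. All sums converge $\pi$-adically.
\end{letteredtheorem}

If $\alpha_1=0$, then only trees in $\T^+$ contribute and $b_0=0$, so these are exactly the finite sums of \cite{Sal}. The assumption of odd residue degree in \cite[Theorem 7.1]{Sal} is not needed. For general $g$, infinite sums are unavoidable; see \S\ref{infinite}.

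\begin{letteredtheorem}\label{thmC}
Salch's series $\Gamma=\sum_{T\in\T^+}\ind(T)u_1^{\wt(T)}$ lies in $W[[u_1]]$, and
\[
 g.u_1-\Gamma=\pi\alpha_1\cdot(\text{a unit of }W[[u_1]]).
\]
Hence the formula $g.u_1=\Gamma$ always holds modulo $\pi$, and it holds exactly if and only if $\alpha_1=0$.
\end{letteredtheorem}

The printed formula for $g.u$ fails even modulo $\pi$; see \S\ref{example}.

The proof of Theorem \ref{thmA} has two steps. Both take place in the ring $W[[u_1/\pi]]$, where the maximal ideal of the Lubin--Tate ring becomes divisible by $\pi$.
\begin{enumerate}
\item Modulo integral power series, the logarithm of any deformation is a combination of two fixed series. Comparing the two coefficients proves \eqref{linear}.
\item Eliminating $g.u$ from \eqref{linear} says that $g.u_1$ is the fixed point of a contraction. That contraction has one monomial for each label, so its fixed point is the sum over trees.
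\end{enumerate}
Theorem \ref{thmB} is then a geometric series. Theorem \ref{thmC} is not used in either proof.

Working with logarithms modulo integral series is a classical form of Dieudonn\'e theory, and Lemma \ref{lift} is a case of the key lemma of Katz \cite[\S5.1]{Katz}. Expanding a fixed point in trees is also classical \cite[\S I.5]{FS}, and the idea of applying trees to this problem is Salch's. We prove what we need of these ideas, and quote only the facts that define the action.

\subsection{Conventions}

Put
\[
 R=W[[u_1]],\qquad \mm=(\pi,u_1)\subset R,\qquad B=W[[u_1/\pi]]\supset R .
\]
The ring $B$ is $\pi$-adically complete and separated, and $\mm\subset\pi B$. A sum in $B$ \emph{converges} if, for each $n$, all but finitely many of its terms lie in $\pi^nB$. Such sums can be multiplied and rearranged freely, and they converge coefficientwise in $u_1$.

In any commutative $A$-algebra,
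\begin{equation}\label{power}
 a\equiv b \pmod \pi\quad\text{implies}\quad a^{q^n}-b^{q^n}\in\big(\pi^n(a-b)\big).
\end{equation}
This follows by induction from $a^q-b^q=(a-b)\sum_{i<q}a^ib^{q-1-i}$, since the last sum is congruent to $qa^{q-1}\equiv0$ modulo $\pi$.

\section{Review of the action on the Lubin--Tate ring}\label{review}

The facts in this section are standard; see \cite{LT,Dr,Haz} and \cite[\S\S12--14]{GH}. Define polynomials $m_n(x)$ by $m_{-1}=0$, $m_0=1$ and
\begin{equation}\label{haz}
 \pi m_n=x^{q^{n-1}}m_{n-1}+m_{n-2}\qquad(n\geq1).
\end{equation}
Then $\ell_x(X)=\sum_{n\geq0}m_n(x)X^{q^n}$ is the logarithm of a formal $A$-module $F_x$ over $A[x]$. The Honda module $\G$ is the reduction of $F_0$, and $F_{u_1}$ is its universal deformation. We write
\[
 L(X)=\ell_0(X)=\sum_{j\geq0}\pi^{-j}X^{q^{2j}} .
\]

For $\beta\in W$, the series $[\beta](X)=L^{-1}(\beta L(X))$ has coefficients in $W$. The endomorphism ring of $\G$, with composition as product, is $W\oplus WS$. Here $\beta\in W$ acts by the reduction of $[\beta]$, and $S(X)=X^q$. The relations are $S^2=\pi$ and $S\beta=\overline{\beta}S$.

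Fix $g=\alpha_0+\alpha_1S\in\Aut(\G)$. By universality, there is a unique pair consisting of an element $y\in\mm$ and an isomorphism $\phi\colon F_y\to F_{u_1}$ over $R$ which reduces to $g$ modulo $\mm$. The action is defined \cite[\S1]{DH} by
\[
 g.u_1=y,\qquad g.u=tu,\qquad\text{where } t=\phi'(0)\in R^\times .
\]
In terms of logarithms, the isomorphism $\phi$ satisfies
\begin{equation}\label{iso}
 \ell_{u_1}(\phi(X))=t\,\ell_y(X).
\end{equation}

\section{From logarithms to Cartier coordinates}

For $x\in\pi B$, define
\[
 f(x)=\sum_{\substack{I\in\Lambda\\|I|\text{ even}}}\frac{x^{QI}}{\pi^{\lfloor|I|/2\rfloor}},\qquad
 f_1(x)=\sum_{\substack{I\in\Lambda\\|I|\text{ odd}}}\frac{x^{QI}}{\pi^{\lfloor|I|/2\rfloor}}.
\]
Since $|I|\leq QI$, the term indexed by $I$ lies in $\pi^{\lceil QI/2\rceil}B$. So the sums converge, with $f(x)\in1+\pi B$ and $f_1(x)\in\pi B$. For series in $B[1/\pi][[X]]$, we write $\sim$ for congruence modulo the $B$-submodule $B[[X]]$.

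\begin{lemma}\label{log}
If $x\in\pi B$, then $\ell_x(X)\sim f(x)L(X)+\pi^{-1}f_1(x)L(X^q)$.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the set of $I\in\Lambda$ with $|I|\equiv n\pmod2$ and all entries less than $n$. Then
\begin{equation}\label{mn}
 m_n(x)=\sum_{I\in\Lambda_n}x^{QI}\,\pi^{-(n+|I|)/2}.
\end{equation}
This is clear for $n=-1,0$. The last entry of a nonempty $I\in\Lambda$ has the parity of $|I|-1$. So for $n\geq1$, the set $\Lambda_n$ is the disjoint union of $\Lambda_{n-2}$ and the members of $\Lambda_{n-1}$ with $n-1$ appended. This is the recursion \eqref{haz}.

The coefficient of $X^{q^n}$ in $f(x)L(X)+\pi^{-1}f_1(x)L(X^q)$ is the sum \eqref{mn} with the bound on the entries removed. Each additional $I$ has an entry at least $n$. Hence $QI\geq\max(n,|I|)$, and its term lies in $B$.
\end{proof}

\begin{lemma}\label{lift}
If $\psi\in XB[[X]]$ reduces modulo $\pi$ to the endomorphism $\beta_0+\beta_1S$ of $\G$, then $L(\psi(X))\sim\beta_0L(X)+\beta_1L(X^q)$.
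\end{lemma}

\begin{proof}
The series $\psi_0=F_0\big([\beta_0](X),[\beta_1](X^q)\big)$ has the same reduction as $\psi$, and $L(\psi_0)=\beta_0L(X)+\beta_1L(X^q)$. By \eqref{power}, $\pi^j$ divides $\psi^{q^{2j}}-\psi_0^{q^{2j}}$ for all $j$. So $L(\psi)\sim L(\psi_0)$.
\end{proof}

We can now prove \eqref{linear}.

\begin{proposition}[Devinatz--Hopkins, Gross--Hopkins]\label{periods}
In $B$ we have
\[
 tf(y)=\alpha_0f(u_1)+\overline{\alpha}_1f_1(u_1),\qquad
 tf_1(y)=\pi\alpha_1f(u_1)+\overline{\alpha}_0f_1(u_1).
\]
\end{proposition}

\begin{proof}
Abbreviate $f=f(u_1)$ and $f_1=f_1(u_1)$. Since $\mm\subset\pi B$, the series $\phi$ reduces to $g$ modulo $\pi B$, and its $q$th power $\phi^q$ reduces to $Sg=\pi\overline{\alpha}_1+\overline{\alpha}_0S$. Lemmas \ref{log} and \ref{lift} give
\begin{align*}
 \ell_{u_1}(\phi)&\sim fL(\phi)+\pi^{-1}f_1L(\phi^q)\\
 &\sim(\alpha_0f+\overline{\alpha}_1f_1)\,L(X)+\pi^{-1}(\pi\alpha_1f+\overline{\alpha}_0f_1)\,L(X^q),\\
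 t\,\ell_y(X)&\sim tf(y)\,L(X)+\pi^{-1}tf_1(y)\,L(X^q).
\end{align*}
The left sides are equal by \eqref{iso}. Finally, if $aL(X)+bL(X^q)\sim0$, then the coefficients of $X^{q^{2j}}$ and $X^{q^{2j+1}}$ show that $a,b\in\pi^jB$ for all $j$, so $a=b=0$.
\end{proof}

\section{The closed formula for the action on $u_1$}

\begin{lemma}\label{trees}
Let $\mathcal{L}$ be a set of labels not containing $((0),\es)$. The sum of $\ind(T)u_1^{\wt(T)}$, over the labelled trees with all labels in $\mathcal{L}$, converges in $B$. It is the unique solution $z\in\pi B$ of
\begin{equation}\label{fixed}
 z=\sum_{(H,I)\in\mathcal{L}}c(H,I)\,u_1^{QI}z^{QH}.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $z=\pi s$ turns \eqref{fixed} into
\[
 s=\sum_{(H,I)\in\mathcal{L}}d(H,I)\,s^{QH},\qquad d(H,I)=\pi^{QH-1}c(H,I)\,u_1^{QI}.
\]
Put $N=QH+QI$. Since $|H|+|I|\leq N$ and $u_1\in\pi B$, we have
\begin{equation}\label{estimate}
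 d(H,I)\in\pi^{N-1-\lfloor(N-1)/2\rfloor}B=\pi^{\lfloor N/2\rfloor}B .
\end{equation}
If $H\neq\es$, then $N\geq2$, because $((0),\es)$ is excluded. So the right side of the equation for $s$ is a $\pi$-adic contraction of $B$, and it has exactly one fixed point.

For a tree $T$, let $d(T)=\prod_vd(H_v,I_v)$. If $d(T)\notin\pi^nB$, then by \eqref{estimate} the tree has fewer than $n$ non-leaf vertices, and $N<2n$ at every vertex. There are finitely many such trees, so $\sum_Td(T)$ converges. A tree is a root label $(H,I)$ together with an ordered list of $QH$ trees, so this sum is the fixed point. Finally, a tree has one more vertex than it has edges. Hence $\sum_v(QH_v-1)=-1$, and $\pi\,d(T)=\ind(T)u_1^{\wt(T)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For every $z\in\pi B$, we have
\begin{equation}\label{master}
 \frac{t}{\alpha_0}\big(f_1(y)f(z)-f(y)f_1(z)\big)=\sum_{H,I\in\Lambda}c(H,I)\,u_1^{QI}z^{QH}.
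\end{equation}
To see this, substitute Proposition \ref{periods} on the left and multiply out. The pair $(H,I)$ contributes $u_1^{QI}z^{QH}/(\alpha_0\pi^{\lfloor|H|/2\rfloor+\lfloor|I|/2\rfloor})$ times the following factor:
\[
 \begin{array}{c|cc}
 &|I|\text{ even}&|I|\text{ odd}\\ \hline
 |H|\text{ even}&\pi\alpha_1&\overline{\alpha}_0\\
 |H|\text{ odd}&-\alpha_0&-\overline{\alpha}_1
 \end{array}
\]
In each of the four cases, the resulting coefficient is $c(H,I)$.

Now take $z=y$. The left side of \eqref{master} vanishes, and the term on the right with label $((0),\es)$ is $-y$. So $y$ solves \eqref{fixed}, with $\mathcal{L}$ the set of all other labels. By Lemma \ref{trees},
\[
 g.u_1=y=\sum_{T\in\T}\ind(T)\,u_1^{\wt(T)}.\qedhere
\]
\end{proof}

\section{The closed formula for the action on $u$}

\begin{proof}[Proof of Theorem \ref{thmB}]
By definition, $\alpha_0f(u_1)+\overline{\alpha}_1f_1(u_1)=\sum_ia_iu_1^i$. Substituting the tree sum for $y$ into $f$ gives $f(y)=1+\sum_kb_ku_1^k$. Since $f(y)\in1+\pi B$, Proposition \ref{periods} gives the convergent expansion
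\[
 t=\Big(\sum_{i\geq0}a_iu_1^i\Big)\sum_{j\geq0}(-1)^j\Big(\sum_{k\geq0}b_ku_1^k\Big)^j .
\]
Take the coefficient of $u_1^n$.
\end{proof}

\section{The sum over trees without the missing label}

We compare $\Gamma$ with $y$ by the telescoping argument familiar from the Christoffel--Darboux formula for orthogonal polynomials.

\begin{proof}[Proof of Theorem \ref{thmC}]
For $z\in\pi B$, let $D_n=\pi^n\big(m_n(y)m_{n-1}(z)-m_{n-1}(y)m_n(z)\big)$. Then $D_0=0$, and \eqref{haz} gives
\[
 D_{n+1}+D_n=\pi^n\big(y^{q^n}-z^{q^n}\big)m_n(y)m_n(z).
\]
By \eqref{mn}, $\pi^jm_{2j}\to f$ and $\pi^{j+1}m_{2j+1}\to f_1$ on $\pi B$. Taking the limit of $D_{2j+1}$, we get
\begin{equation}\label{CD}
 f_1(y)f(z)-f(y)f_1(z)=\sum_{n\geq0}(-1)^n\,\frac{y^{q^n}-z^{q^n}}{\pi^n}\cdot\pi^nm_n(y)\cdot\pi^nm_n(z).
\end{equation}

Put $z=y-\pi s$, with $s$ an indeterminate. By \eqref{power}, the fraction in \eqref{CD} lies in $\pi sR[s]$. By \eqref{mn}, the polynomial $\pi^nm_n(x)$ lies in the ideal $(\pi,x)^{\lceil n/2\rceil}$ of $A[x]$. So the $n$th term of \eqref{CD} is $\pi sU_n(s)$, where $U_0=1$ and $U_n\in\mm^nR[s]$.

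The map $s\mapsto\alpha_1/t-s\sum_{n\geq1}U_n(s)$ is therefore an $\mm$-adic contraction of $R$. Let $s\in R$ be its fixed point. Then $s\sum_{n\geq0}U_n(s)=\alpha_1/t$, so $s\in\alpha_1R^\times$.

For $z=y-\pi s\in\mm$, the left side of \eqref{master} equals $\pi\alpha_1/\alpha_0$, by \eqref{CD}. This cancels the term labelled $(\es,\es)$ on the right. Hence $z$ solves \eqref{fixed}, with $\mathcal{L}$ the set of labels other than $((0),\es)$ and $(\es,\es)$. Lemma \ref{trees} gives $\Gamma=z=y-\pi s$.
\end{proof}

\appendix
\section{Examples}

\subsection{The element $1+S$}\label{example}

Let $g=1+S$. By \eqref{estimate}, only the one-vertex trees labelled $(\es,\es)$ and $(\es,(0))$ contribute to $y$ modulo $\pi^2B$. So
\[
 g.u_1\equiv\pi+u_1\pmod{\pi^2B}.
\]
For $x\in\pi B$, the defining sums give $f(x)\equiv1+x^{q+1}/\pi$ and $f_1(x)\equiv x$ modulo $\pi^{q+1}B$. By Proposition \ref{periods},
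\[
 t=\frac{f(u_1)+f_1(u_1)}{f(y)}\equiv1+u_1-\frac{(\pi+u_1)^{q+1}-u_1^{q+1}}{\pi}\pmod{\pi^{q+1}B}.
\]
In particular $\theta_q\equiv-1\pmod\pi$. For $A=\mathbb{Z}_p$, this agrees with the calculations in \cite[\S2.2]{BDM} and \cite[\S1.6]{PV}.

The formula of \cite[Theorem 7.1]{Sal} is that of Theorem \ref{thmB} with $\T^+$ in place of $\T$. With that replacement $b_k=0$ for $k\leq q$, since each tuple $J$ has at least $q+1$ members, all of positive weight. It therefore gives $\theta_q=a_q=0$, which is wrong even modulo $\pi$.

\subsection{The elements $1+aS$}\label{infinite}

Let $g=1+aS$ with $a\in A$. The index of each tree is then a polynomial in $a$. We show that $\gamma_0$ is not, so that no fixed finite set of trees can compute it.

Setting $u_1=0$ in Proposition \ref{periods} gives $f_1(\gamma_0)=\pi af(\gamma_0)$. Suppose that $\gamma_0=P(a)$ for all $a\in A$, with $P$ a polynomial. Then $P(0)=0$, and $P$ is the compositional inverse of the power series $f_1/(\pi f)$. So its degree $e$ is positive, and
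\[
 f(x)^e\,P\!\left(\frac{f_1(x)}{\pi f(x)}\right)=x\,f(x)^e .
\]
Both sides are polynomials in $x$, $f(x)$ and $f_1(x)$. They converge on the open unit disc, because $QI\geq2^{|I|}-1$.

Normalize the valuation so that $\pi$ has valuation $1$. Two consecutive entries of $I$ contribute at least $q+1$ to $QI$, with equality only for the entries $0,1$. So when $x$ has valuation $1/(q+1)$, the dominant terms of $f$ are $1$ and $x^{q+1}/\pi$, and the only dominant term of $f_1$ is $x$. By the Newton polygon, $f$ has a zero of this valuation, and $f_1$ does not vanish there. Evaluating the displayed identity at that zero shows that the leading coefficient of $P$ is zero, a contradiction.

\begin{thebibliography}{99}

\bibitem{BDM} A.~Beaudry, N.~Downey, C.~McCranie, L.~Meszar, A.~Riddle and P.~Rock, \emph{Computations of orbits for the Lubin--Tate ring}, arXiv:1801.07559.

\bibitem{Chai} C.-L.~Chai, \emph{The group action on the closed fiber of the Lubin--Tate moduli space}, Duke Math. J. \textbf{82} (1996), 725--754.

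\bibitem{DG} O.~Demchenko and A.~Gurevich, \emph{Group action on the deformations of a formal group over the ring of Witt vectors}, Nagoya Math. J., published online 2017.

\bibitem{DH} E.~S.~Devinatz and M.~J.~Hopkins, \emph{The action of the Morava stabilizer group on the Lubin--Tate moduli space of lifts}, Amer. J. Math. \textbf{117} (1995), 669--710.

\bibitem{Dr} V.~G.~Drinfeld, \emph{Elliptic modules}, Mat. Sb. \textbf{94} (1974), 594--627.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GH} B.~H.~Gross and M.~J.~Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. \textbf{158} (1994), 23--88.

\bibitem{Haz} M.~Hazewinkel, \emph{Formal Groups and Applications}, Academic Press, 1978.

\bibitem{HKM} H.-W.~Henn, N.~Karamanov and M.~Mahowald, \emph{The homotopy of the $K(2)$-local Moore spectrum at the prime $3$ revisited}, arXiv:0811.0235.

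\bibitem{Katz} N.~M.~Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Tata Institute, 1981, 165--246.

\bibitem{Koh} J.~Kohlhaase, \emph{On the Iwasawa theory of the Lubin--Tate moduli space}, Compos. Math. \textbf{149} (2013), 793--839.

\bibitem{LT} J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France \textbf{94} (1966), 49--59.

\bibitem{PV} E.~C.~Peterson and P.~VanKoughnett, \emph{$H^*M_1^1$ via Devinatz--Hopkins}, arXiv:2612.13530.

\bibitem{Sal} A.~Salch, \emph{The action of the Morava stabilizer group on the coefficients of Morava $E$-theory at height $2$}, arXiv:2503.04686. All references are to the version posted in March 2025.

\bibitem{Yu} J.-K.~Yu, \emph{On the moduli of quasi-canonical liftings}, Compositio Math. \textbf{96} (1995), 293--321.

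\end{thebibliography}

\end{document}
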